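\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{reUT}{Theorem~\ref{thm-UT}}
\newtheorem*{reU}{Theorem~\ref{thm-U}}
\newtheorem*{reT}{Theorem~\ref{thm-T}}
\newtheorem*{reC}{Theorem~\ref{thm-cap}}

\newcommand{\GUT}{\mathcal{G}_{\mathrm{UT}}}
\newcommand{\GU}{\mathcal{G}_{\mathrm{U}}}
\newcommand{\GT}{\mathcal{G}_{\mathrm{T}}}
\newcommand{\GC}{\mathcal{G}_{\mathrm{UT}}^{\text{\rm cap-free}}}
\newcommand{\BUT}{\mathcal{B}_{\mathrm{UT}}}
\newcommand{\BU}{\mathcal{B}_{\mathrm{U}}}
\newcommand{\BT}{\mathcal{B}_{\mathrm{T}}}
\newcommand{\BC}{\mathcal{B}_{\mathrm{UT}}^{\text{\rm cap-free}}}
\newcommand{\claim}[1]{\begin{quote}\emph{#1}\end{quote}}

\title{Clique-cutsets and rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

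\begin{document}
\maketitle

\begin{abstract}
Boncompagni, Penev, and Vu\v{s}kovi\'c proved that a graph with no theta, pyramid, prism, or proper wheel either has a clique-cutset or lies in a basic class, whose main members are built from rings. We give a short, self-contained proof of this theorem. Its case analysis is replaced by one exchange lemma for the twins of a hole. The same tools give short proofs of their decomposition theorems for three subclasses.
\end{abstract}

\section{Introduction}

Graphs are assumed to be finite, simple, and nonnull. A graph \emph{contains} $F$ if it has an induced subgraph isomorphic to $F$, and it is \emph{$F$-free} otherwise. A \emph{hole} is a chordless cycle of length $k\geq4$; it is \emph{long} if $k\geq5$. Complements of holes are \emph{antiholes}. A \emph{clique-cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph.

The subdivisions of $K_{2,3}$ are called \emph{thetas}. A \emph{pyramid} arises from $K_4$ by subdividing two or three of the edges at one vertex, and a \emph{prism} arises from $\overline{C_6}$ by subdividing some (possibly none) of the three edges that lie in no triangle; an edge may be subdivided several times. Graphs of these three kinds are \emph{3PCs}. A \emph{wheel} is formed by a hole and a further vertex with three or more neighbors on it. The wheel is \emph{universal} if these neighbors make up the whole hole, \emph{twin} if they are exactly three consecutive vertices, and \emph{proper} in all other cases. We write $W_4$ for the universal wheel with a hole of length four. A \emph{cap} is formed by a hole and a further vertex whose neighbors on it are exactly the two ends of an edge.

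The 3PCs and wheels are known as \emph{Truemper configurations}, after~\cite{Truemper}. Each has a hole, so none occurs in a \emph{chordal} graph, that is, a graph without holes. The following classical theorem is the only result that we use without proof, and it is needed only for the subclasses.

\begin{theorem}\cite{Dirac}\label{thm-Dirac}
A chordal graph with no clique-cutset is complete.
\end{theorem}

Conforti, Cornu\'ejols, Kapoor, and Vu\v{s}kovi\'c~\cite{univ} showed that a graph with no Truemper configuration and no clique-cutset is a complete graph or a hole. Boncompagni, Penev, and Vu\v{s}kovi\'c~\cite{BPV} went on to decompose the class $\GUT$ of (3PC, proper wheel)-free graphs. They also treated the subclasses $\GU$, $\GT$, and $\GC$, obtained by further excluding twin wheels, universal wheels, and caps, respectively. Their theorems have since been applied to coloring~\cite{rings} and to other hereditary classes~\cite{CHPS,Penev}. We are not aware of proofs other than the original ones.

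In subsection~\ref{sub-results} we state the four theorems, and in subsection~\ref{sub-method} we compare our argument with that of~\cite{BPV}. Section~\ref{sec-prelim} contains notation and three standard lemmas. The main theorem is proved in section~\ref{sec-UT}, and the subclasses are treated in sections~\ref{sec-U}--\ref{sec-cap}.

\subsection{Results: Decomposition theorems}\label{sub-results}

A graph is \emph{anticonnected} if it has a connected complement. The \emph{anticomponents} of $G$ are the subgraphs of $G$ induced by the components of $\overline{G}$; those with more than one vertex are \emph{nontrivial}. A graph is \emph{cobipartite} if two cliques cover its vertices, and $\alpha(G)$ is the largest size of a stable set of $G$.

Substituting nonempty cliques for the vertices of a hole or antihole of length $k$ gives a \emph{$k$-hyperhole} or a \emph{$k$-hyperantihole}, respectively. A \emph{ring} of length $k\geq4$ is a graph partitioned into nonempty cliques $X_1,\dots,X_k$ (indices modulo $k$) so that, for each $i$, the closed neighborhoods of the vertices of $X_i$ form a chain under inclusion with largest member $X_{i-1}\cup X_i\cup X_{i+1}$. The ring is \emph{long} if $k\geq5$.

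The basic classes of~\cite{BPV} are as follows.
\begin{itemize}
\item $G\in\BUT$ if (i) $G$ has a unique nontrivial anticomponent, which is a long ring; or (ii) $G$ contains no long hole, no $K_{2,3}$, and no $\overline{C_6}$; or (iii) $\alpha(G)=2$ and each anticomponent is a 5-hyperhole or is $(C_5,\overline{C_6})$-free.
\item $G\in\BU$ if $G$ has a unique nontrivial anticomponent, which is a long hole, or if each nontrivial anticomponent has two vertices.
\item $G\in\BT$ if $G$ is a complete graph, a ring, or a 7-hyperantihole.
\item $G\in\BC$ if $G$ has a unique nontrivial anticomponent, which is a $k$-hyperhole with $k\geq6$, or if each anticomponent is a 5-hyperhole or is chordal and cobipartite.
\end{itemize}

We prove Theorems~1.6--1.9 of~\cite{BPV}, stated below. The first is the main one.

\begin{theorem}\label{thm-UT}
If $G\in\GUT$ has no clique-cutset, then $G\in\BUT$.
\end{theorem}
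\begin{theorem}\label{thm-U}
If $G\in\GU$ has no clique-cutset, then $G\in\BU$.
\end{theorem}
\begin{theorem}\label{thm-T}
If $G\in\GT$ has no clique-cutset, then $G\in\BT$.
\end{theorem}
\begin{theorem}\label{thm-cap}
If $G\in\GC$ has no clique-cutset, then $G\in\BC$.
\end{theorem}

\subsection{Method and earlier work}\label{sub-method}

From~\cite{BPV} we take the plan of growing a ring from an extremal hole by adding its twins. There, the hole is a longest one and, subject to that, has the most twins. Three situations are then analyzed separately: two twins with incomparable neighborhoods, an outside vertex attached to the ring, and an outside path attached to the ring. Each leads to its own list of 3PCs, wheels, or longer holes.

Our observation is that one statement about a single hole (Lemma~\ref{lem-path}) covers all three, provided that it is applied after exchanging at most two vertices of the hole for twins. The first two situations become instances of one exchange lemma (Lemma~\ref{lem-exchange}), the third needs no new configuration, and the hole need not be longest. The argument also covers holes of length four in $\GT$, which take three further lemmas in~\cite{BPV}.

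The routine ingredients are not new. Lemmas~\ref{lem-vertex}, \ref{lem-alpha}, and~\ref{lem-bags}, and the arguments for vertices complete to a hole, essentially appear in~\cite{BPV}, as does the idea of step (1) of Lemma~\ref{lem-antihole}. Lemma~\ref{lem-path} is the usual minimal path argument for Truemper configurations; see~\cite{univ,CGK}, and its variants in~\cite{BPV}. The maximal set in Lemma~\ref{lem-join} is in the spirit of the amalgam decompositions of~\cite{BF,capfree}. The facts about triangle-free $P_5$-free graphs at the end of section~\ref{sec-cap} are well known; see~\cite{Sumner}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Terminology and notation}

We identify an induced subgraph with its vertex set. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$, and $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the edges between them are present.

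All our clique-cutsets arise in the same way. If $Z\subsetneq V(G)$ is not a clique, $C$ is a component of $G\setminus Z$, and $N(C)$ is a clique, then $N(C)$ is a clique-cutset, as it separates $C$ from $Z\setminus N(C)$.

Let $H=x_1,\dots,x_k,x_1$ be a hole of $G$, with indices modulo $k$. A vertex $v$ is \emph{minor} for $H$ if $N(v)\cap H$ is a (possibly empty) clique, and \emph{major} otherwise. In particular, the vertices of $H$ are major. Let $U(H)$ be the set of vertices complete to $H$. The \emph{bags} of $H$ are the pairwise disjoint sets
\[
X_i(H)=\{v\in V(G) : N[v]\cap H=\{x_{i-1},x_i,x_{i+1}\}\},
\]
and $H^*$ is their union. The members of $X_i(H)$ other than $x_i$ are the \emph{twins} of $x_i$. We write $X_i$ and $U$ when the hole is $H$. By definition, $N[x_i]\cap H^*=X_{i-1}\cup X_i\cup X_{i+1}$.

For $y\in X_i$, let $H^y$ be the hole obtained from $H$ by putting $y$ in position $i$, in place of $x_i$. If $z$ lies in a bag of $H^y$, we write $H^{yz}$ for $(H^y)^z$.

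\subsection{Three standard lemmas}

\begin{lemma}\label{lem-vertex}
If $H$ is a hole of $G\in\GUT$, then the major vertices for $H$ are those of $H^*\cup U$. In particular, each major vertex is adjacent to $x_{i-1}$ and $x_{i+1}$ for some $i$.
\end{lemma}
\begin{proof}
Any other major vertex forms a theta with $H$ if it has two neighbors in $H$, and a proper wheel if it has more.
\end{proof}

\begin{lemma}\label{lem-path}
If $H$ is a hole of $G\in\GUT$ and $C$ is a connected set of vertices that are minor for $H$, then $N(C)\cap H$ is a clique.
\end{lemma}
\begin{proof}
Let $C$ be a minimal counterexample, and let $a,b\in N(C)\cap H$ be nonadjacent. By minimality, $C$ is the interior of an induced path $a,p_1,\dots,p_n,b$, and $n\geq2$ because $p_1$ is minor. Again by minimality, $A=N(C\setminus p_n)\cap H$ and $B=N(C\setminus p_1)\cap H$ are cliques. Note that $a\in A$, $b\in B$, and $A\cup B=N(C)\cap H$.

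If $A\cap B=\emptyset$, then the only edges between $C$ and $H$ are those from $p_1$ to all of $A$ and from $p_n$ to all of $B$. So $H\cup C$ is a theta, a pyramid, or a prism, according as $|A|+|B|$ is 2, 3, or 4.

Hence there is some $c\in A\cap B$, and then $A=\{a,c\}$ and $B=\{c,b\}$. Now $(H\setminus c)\cup C$ is a hole for which $c$ is major, and the neighbors of $c$ on it lie in $\{a,b\}\cup C$. Thus $c$ is not complete to this hole. Nor is $c$ in one of its bags, since no vertex of $C$ is adjacent to both $a$ and $b$. This contradicts Lemma~\ref{lem-vertex}.
\end{proof}

\begin{lemma}\label{lem-alpha}
If $G\in\GUT$ has at least two nontrivial anticomponents, then $\alpha(G)=2$.
\end{lemma}
\begin{proof}
A stable set of size three would lie in one anticomponent, and would form a $K_{2,3}$ with two nonadjacent vertices of another.
\end{proof}

\section{The class $\GUT$}\label{sec-UT}

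In this section we prove Theorem~\ref{thm-UT}. Call a hole of $G$ \emph{tame} if it is long or if $G$ is $(W_4,\overline{C_7})$-free. Only long holes matter for Theorem~\ref{thm-UT}; the two passages in square brackets deal with length four and are needed only in section~\ref{sec-T}. Note that if $H$ is tame and $U(H)\neq\emptyset$, then $H$ is long.

\begin{lemma}\label{lem-bags}
Let $H$ be a tame hole of $G\in\GUT$.
\begin{itemize}
\item[(a)] Each bag $X_i$ is a clique, complete to $U$ and anticomplete to $X_j$ for $j\notin\{i-1,i,i+1\}$.
\item[(b)] Let $y\in X_i$ and $z\in X_j$, where $i\neq j$. If $j=i\pm1$ and $yz\notin E(G)$, then $z$ is minor for $H^y$. Otherwise, $z\in X_j(H^y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $y\in X_i$, and apply Lemma~\ref{lem-vertex} to $H^y$ and a vertex $z\neq y$. If $z\in X_i$, then $z$ is major for $H^y$ and so needs a third neighbor there, which can only be $y$. If $z\in U$, then $z$ has at least four neighbors in $H^y$, so it is complete to $H^y$. If $z\in X_j$ with $j\notin\{i-1,i,i+1\}$ and $z$ is adjacent to $y$, then $N[z]$ has exactly four vertices in $H^y$. This forces $H^y\cup\{z\}$ to be a $W_4$, contrary to tameness. This proves (a), and (b) is immediate from (a).
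\end{proof}

The next lemma is the key step.

\begin{lemma}[Exchange lemma]\label{lem-exchange}
Let $H$ be a tame hole of $G\in\GUT$, let $y\in X_i$, and let $w\in X_{i-2}\cup X_{i+2}$. If $y$ and $w$ have a common neighbor $p$ that is nonadjacent to $x_i$, then $y$ is complete to $X_{i-1}\cup X_{i+1}$.
\end{lemma}
\begin{proof}
We may assume that $i=1$ and $w\in X_3$. The vertex $p$ is major for the hole $H^{yw}$. It is not in $U(H^{yw})$, by Lemma~\ref{lem-bags}(a), because it is nonadjacent to $x_1\in X_1(H^{yw})$. So $p\in X_2(H^{yw})$ by Lemma~\ref{lem-vertex}. [If $k=4$, we may have to reverse $H$ to achieve this.] Thus $N[p]$ contains none of $x_1,x_4,\dots,x_k$.

Suppose that $y$ has a nonneighbor $q\in X_k\cup X_2$. If $w\in X_3(H^q)$, set $J=H^{qw}$ and $C=\{y,p\}$. Otherwise set $J=H^q$ and $C=\{y,p,w\}$; in this case $w$ is minor for $J$ by Lemma~\ref{lem-bags}(b). Let $w'\in\{w,x_3\}$ be the vertex of $J$ in position 3. In both cases $C$ is connected, and $N(C)$ contains the nonadjacent vertices $x_1$ and $w'$ of $J$.

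The vertex $y$ is minor for $J$, as its neighbors in $J$ are $x_1$ and just one of $x_k,x_2$. The vertex $p$ is minor for $J$ by Lemma~\ref{lem-vertex}, as $N[p]$ meets $J$ only in positions among $2,3,k$, and these are not consecutive when $k\geq5$. [If $k=4$ and $p$ is major for $J$, then $q\in X_4$ and $p$ is adjacent to $x_2,w',q$. But then $y,q,x_2,x_4,p,x_1,w',y$ is a hole of length seven in $\overline G$, contrary to tameness.] So $J$ and $C$ contradict Lemma~\ref{lem-path}.
\end{proof}

\begin{lemma}\label{lem-ring}
Let $G\in\GUT$ have a tame hole of length $k$ and no clique-cutset. Then $G$ has a hole $H$ of length $k$ such that $H^*$ is a ring of length $k$ and $V(G)=H^*\cup U$.
\end{lemma}
\begin{proof}
Among the holes of length $k$, choose $H$ with the fewest minor vertices.

\claim{(1) $H^*$ is a ring with partition $X_1,\dots,X_k$.}
\begin{proof}[Proof of (1)]
By Lemma~\ref{lem-bags}(a) and symmetry, it suffices to show that any $y,y'\in X_1$ have comparable closed neighborhoods in $H^*$. Suppose that some $p\in H^*$ lies in $N[y]\setminus N[y']$; we may assume that $p\in X_2$. Then $p$ is a common neighbor of $y$ and $x_3$. By Lemma~\ref{lem-exchange} applied to the hole $H^{y'}$, the vertex $y$ is complete to $X_k(H^{y'})\cup X_2(H^{y'})$. This set contains all neighbors of $y'$ in $X_k\cup X_2$, and so $N[y']\cap H^*\subseteq N[y]$.
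\end{proof}

\claim{(2) There is no $i$ such that a minor vertex for $H$ has neighbors in both $X_{i-1}$ and $X_{i+1}$.}
\begin{proof}[Proof of (2)]
Suppose that a minor vertex $p$ has neighbors $y\in X_1$ and $w\in X_3$. Take $y=x_1$ if possible, and $w=x_3$ if possible. Then $y$ is complete to $X_k\cup X_2$, either because $y=x_1$ or by Lemma~\ref{lem-exchange}. Likewise, $w$ is complete to $X_2\cup X_4$. Hence every vertex of $X_j$ is adjacent to the vertices of $H^{yw}$ in positions $j-1$ and $j+1$, for every $j$. Also, $U$ is complete to $H^{yw}$. So all major vertices for $H$ are major for $H^{yw}$, and so is $p$. This contradicts the choice of $H$.
\end{proof}

Suppose that $V(G)\neq H^*\cup U$, and let $C$ be a component of $G\setminus(H^*\cup U)$. By (2) and Lemma~\ref{lem-vertex}, the vertices of $C$ are minor for every hole of the form $H^y$ or $H^{yz}$ with $y,z\in H^*$.

\claim{(3) $N(C)$ is a clique.}
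\begin{proof}[Proof of (3)]
Let $y,z\in N(C)$ be nonadjacent. Since $U$ is complete to $H^*$, both lie in $H^*$ or both lie in $U$.

Suppose that $y\in X_i$ and $z\in X_j$, so that $i\neq j$. If $j\neq i\pm1$, then $H^{yz}$ and $C$ contradict Lemma~\ref{lem-path}. So we may assume that $j=i+1$. Then $z$ is minor for $H^y$, and $C\cup\{z\}$ has the nonadjacent neighbors $y$ and $x_{i+2}$ in $H^y$, again contrary to Lemma~\ref{lem-path}.

Thus $y,z\in U$, and so $k\geq5$. As $N(C)\cap H$ is a clique by Lemma~\ref{lem-path}, some two nonadjacent vertices of $H$ lie outside $N(C)$. They form a theta with an induced path from $y$ to $z$ through $C$, a contradiction.
\end{proof}

By (3), $N(C)$ is a clique-cutset, a contradiction.
\end{proof}

\begin{lemma}\label{lem-five}
If $F\in\GUT$ is anticonnected, contains $C_5$, and has $\alpha(F)=2$, then $F$ is a 5-hyperhole.
\end{lemma}
\begin{proof}
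Let $H$ be a hole of length five in $F$. A minor vertex would have two nonadjacent nonneighbors in $H$, so there is none, and $V(F)=H^*\cup U$. By Lemma~\ref{lem-bags}(a), $U$ is complete to $H^*$, and therefore empty. Finally, $X_i$ is complete to $X_{i+1}$, since both are anticomplete to $x_{i+3}$ and $\alpha(F)=2$. The result now follows from Lemma~\ref{lem-bags}(a).
\end{proof}

We can now prove the main theorem.

\begin{reUT}
If $G\in\GUT$ has no clique-cutset, then $G\in\BUT$.
\end{reUT}
\begin{proof}
The graph $G$ contains neither the theta $K_{2,3}$ nor the prism $\overline{C_6}$. So (ii) holds unless $G$ has a long hole. If it has one, take a long hole $H$ as in Lemma~\ref{lem-ring}. The long ring $H^*$ is anticonnected, because $H$ is anticonnected and every vertex of $H^*$ has a nonneighbor in $H$. As $H^*$ is complete to $U$, it is an anticomponent of $G$. If it is the only nontrivial one, then (i) holds. Otherwise (iii) holds, by Lemmas~\ref{lem-alpha} and~\ref{lem-five}.
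\end{proof}

\section{The class $\GU$}\label{sec-U}

Here no vertex of a hole has a twin, and the lemmas of section~\ref{sec-prelim} suffice.

\begin{reU}
If $G\in\GU$ has no clique-cutset, then $G\in\BU$.
\end{reU}
\begin{proof}
We first show the following.

\claim{(1) $V(G)=H\cup U(H)$ for every hole $H$.}
\begin{proof}[Proof of (1)]
Otherwise, let $C$ be a component of $G\setminus(H\cup U)$. Since $H^*=H$, the vertices of $C$ are minor. So $N(C)\cap H$ is a clique, and we may assume that $x_1,x_2\notin N(C)$. If $u,u'\in N(C)\cap U$ are nonadjacent, then an induced path from $u$ to $u'$ through $C$ forms a hole with $x_1$, and adding $x_2$ gives a twin wheel. Hence $N(C)$ is a clique, and so a clique-cutset, a contradiction.
\end{proof}

By Theorem~\ref{thm-Dirac}, we may assume that $G$ has a hole; let $H$ be a shortest one. Any two nonadjacent vertices of $U$ form a hole of length four with $x_1$ and $x_3$. So if $H$ is long, then $U$ is a clique, and $H$ is the unique nontrivial anticomponent. If $H$ has length four, then every pair of nonadjacent vertices lies in $H$ or in $U$, and hence in a hole of length four. By (1) for that hole, the pair is an anticomponent. In both cases $G\in\BU$.
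\end{proof}

\section{The class $\GT$}\label{sec-T}

Lemma~\ref{lem-ring} leaves only the graphs that contain $\overline{C_7}$ and no long hole.

\begin{lemma}\label{lem-antihole}
Let $G\in\GT$ contain $\overline{C_7}$ and have no long hole and no clique-cutset. Then $G$ is a 7-hyperantihole.
\end{lemma}
\begin{proof}
For an antihole $A=\{a_1,\dots,a_7\}$, with $a_i$ nonadjacent to $a_{i\pm1}$ (indices modulo 7), let $Y_i(A)$ be the set of vertices $v$ with $A\setminus N[v]=\{a_{i-1},a_{i+1}\}$. Note that each set $\{a_i,a_{i+1},a_{i+3},a_{i+4}\}$ is a hole. The next two claims hold for every such $A$.

\claim{(1) A vertex $v$ with two nonadjacent neighbors in $A$ lies in some $Y_i(A)$.}
\begin{proof}[Proof of (1)]
We may assume that $v\notin A$ and that $v$ is adjacent to $a_1$ and $a_2$. Since $v,a_1,a_3,a_7,a_2,v$ is not a hole, we may assume by symmetry that $v$ is adjacent to $a_3$. Then $v$ is major for the holes $\{a_1,a_2,a_4,a_5\}$, $\{a_1,a_2,a_5,a_6\}$, and $\{a_2,a_3,a_6,a_7\}$. As $G$ is $W_4$-free, Lemma~\ref{lem-vertex} shows that $v$ has exactly three neighbors in each. So adjacency to $v$ alternates along $a_4,a_5,a_6,a_7$, and $v\in Y_5(A)\cup Y_6(A)$.
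\end{proof}

\claim{(2) If $A'$ is the antihole obtained from $A$ by replacing $a_i$ with some $y\in Y_i(A)$, then $Y_j(A')=Y_j(A)$ for all $j$.}
\begin{proof}[Proof of (2)]
Let $z\in Y_j(A)$. Then $N[z]$ has at least four vertices in $A'$, and these do not form a clique. By (1), $z\in Y_\ell(A')$ for some $\ell$. The pairs $\{j-1,j+1\}$ and $\{\ell-1,\ell+1\}$ agree outside the single index $i$, so they are equal, and $\ell=j$. The reverse inclusion follows by interchanging $A$ and $A'$.
\end{proof}

Fix $A$, and let $Y$ be the union of the sets $Y_i(A)$. By (2), distinct vertices $y\in Y_i(A)$ and $z\in Y_j(A)$ are nonadjacent exactly when $j=i\pm1$. So $Y$ is a 7-hyperantihole. Suppose that $Y\neq V(G)$, and let $C$ be a component of $G\setminus Y$. As $G$ has no clique-cutset, there are nonadjacent $y,z\in N(C)$. Substitute both into $A$. In the resulting antihole, $y$ and $z$ lie in a hole of length four, and by (1) and (2) all vertices of $C$ are minor for this hole. This contradicts Lemma~\ref{lem-path}.
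\end{proof}

\begin{reT}
If $G\in\GT$ has no clique-cutset, then $G\in\BT$.
\end{reT}
\begin{proof}
If $G$ has no hole, it is complete by Theorem~\ref{thm-Dirac}. If $G$ has a tame hole, it is a ring by Lemma~\ref{lem-ring}, since $U(H)=\emptyset$ for every hole $H$. In the remaining case, $G$ has no long hole and, being $W_4$-free, contains $\overline{C_7}$. So Lemma~\ref{lem-antihole} applies.
\end{proof}

\section{The class $\GC$}\label{sec-cap}

For this class we handle holes of length four by growing a join in place of a ring.

\begin{lemma}\label{lem-join}
If $G\in\GC$ has a hole of length four and no clique-cutset, then $G$ has at least two nontrivial anticomponents.
\end{lemma}
\begin{proof}
Let $Z$ be a maximal induced subgraph that has at least two anticomponents, all of them nontrivial; it exists because $C_4$ is such a graph. Let $W$ be the set of vertices complete to $Z$. By maximality, $W$ is a clique. It suffices to show that $V(G)=Z\cup W$.

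Let $v\notin Z\cup W$. By maximality, $v$ has a nonneighbor in every anticomponent of $Z$. So if $v$ has a neighbor in some anticomponent, then that anticomponent has two nonadjacent vertices of which exactly one is adjacent to $v$. Two such pairs from different anticomponents would form a cap with $v$. Hence $N(v)\cap Z$ lies in one anticomponent. It is a clique, since otherwise $v$, two nonadjacent vertices of $N(v)\cap Z$, and two nonadjacent vertices of another anticomponent form a $K_{2,3}$.

Thus all vertices outside $Z\cup W$ are minor for all holes in $Z$. Any two nonadjacent vertices of $Z$ lie in such a hole. By Lemma~\ref{lem-path}, for any component $C$ of $G\setminus(Z\cup W)$, the set $N(C)\cap Z$ is a clique. Then $N(C)$ is a clique-cutset, so there is no such $C$.
\end{proof}

\begin{reC}
If $G\in\GC$ has no clique-cutset, then $G\in\BC$.
\end{reC}
\begin{proof}
Suppose first that $G$ has at most one nontrivial anticomponent. By Theorem~\ref{thm-Dirac} and Lemma~\ref{lem-join}, we may assume that $G$ has a long hole. Take a long hole $H$ as in Lemma~\ref{lem-ring}; as before, $H^*$ is an anticomponent. If $y\in X_i$ and $z\in X_{i+1}$ were nonadjacent, then $H^y\cup\{z\}$ would be a cap. So $H^*$ is a hyperhole of length at least five, and $G\in\BC$.

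Otherwise, $\alpha(G)=2$ by Lemma~\ref{lem-alpha}. By Lemma~\ref{lem-five}, it remains to show that a $C_5$-free anticomponent $F$ is chordal and cobipartite. The graph $\overline F$ is connected. It contains no triangle, no $C_5$, and no five-vertex path $P_5$, because $\overline{P_5}$ is a cap. So $\overline F$ has no induced odd cycle and is bipartite. Hence $F$ is cobipartite, and in particular has no long hole. A hole of length four in $F$ would give two anticomplete edges in $\overline F$. A shortest path of $\overline F$ between these edges, extended by their other ends, would be an induced path on at least five vertices, as $\overline F$ has no triangle. So $F$ is chordal.
\end{proof}

\end{document}
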